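\documentclass[12pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\numberwithin{equation}{section}

\newcommand{\LL}{\mathbb{L}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\Gm}{\mathbb{G}_{\mathrm{m}}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\id}{\operatorname{Id}}
\newcommand{\opO}{\mathrm{op}\Omega}
\newcommand{\setmin}{\smallsetminus}

\title[Operational Cobordism of Toric Varieties]{Operational Cobordism of Toric Varieties without Envelopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gonz\'alez and Karu identified the operational $T$-equivariant cobordism ring of a quasiprojective toric variety with the ring of piecewise graded power series on its fan. We give a short proof that starts from the foundations of algebraic cobordism. It needs neither the descent sequence for envelopes nor Kimura's induction, it includes the smooth case, and it gives a formula for the class of a piecewise power series.
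\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The aim of this article is to give a short proof of a theorem of Gonz\'alez and Karu \cite[\S 7]{GK}. Let $X_\Delta$ be a quasiprojective toric variety over a field of characteristic zero, possibly singular and possibly not complete. The theorem says that restriction to the orbits identifies the \emph{operational $T$-equivariant cobordism ring} of $X_\Delta$ with the ring of \emph{piecewise graded power series} on $\Delta$ over the Lazard ring $\LL$.

Operational rings were introduced by Fulton and MacPherson \cite{FM}, and Kimura \cite{Kimura} showed how to compute the operational Chow ring by induction on a resolution of singularities. For toric varieties, Payne \cite{Payne} combined this method with Brion's result in the smooth case \cite{Brion}, and Anderson and Payne \cite{AP} treated $K$-theory in the same way. For complete varieties there are also later approaches, by localization in $K$-theory \cite{Gonzales} and by duality in cobordism \cite{Annala}. These too rely on descent for envelopes.

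The proof in \cite{GK} follows Payne's plan and has three layers. The first is the descent sequence for envelopes in algebraic cobordism. This is the subject of a separate article \cite{GKdescent}, which lifts cycles and relations to an envelope using normal crossing divisor classes and weak factorization. The second consists of Kimura's exact sequence, his inductive criterion, and their equivariant forms. The third is an induction on the dimension and on star subdivisions, whose base is the computation of Krishna and Uma \cite{KU} for smooth toric varieties.

We replace these layers by a formula. Each relation in algebraic cobordism is pushed forward from a smooth variety. It follows that an operational class is just a natural assignment of a class in $\Omega^*(Z)$ to each morphism $Z\to[X_\Delta/T]$ with $Z$ smooth. After a birational modification $q:Z'\to Z$, such a morphism lifts to $g:Z'\to[W/T]$ for some smooth toric variety $W$ over $X_\Delta$. A piecewise power series $f$ gives a class $f_W$ on $W$, and we assign to $Z$ the class
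\begin{equation}\label{eq.formula}
\frac{q_*(g^*f_W)}{q_*(1)}\in\Omega^*(Z).
\end{equation}
Thus we only have to descend a class to a \emph{smooth} variety, and there descent is a one-line consequence of the projection formula. The smooth toric case is proved directly, one orbit at a time.

We use resolution of singularities, standard toric geometry, and the foundations of ordinary and equivariant cobordism, all of which \cite{GK} uses as well. We take definitions from \cite{GK}, but no result from \cite{GK}, \cite{GKdescent} or \cite{KU}. Several of the ideas are borrowed. Equivariant Chow classes were interpreted in terms of principal bundles by Totaro \cite{Totaro} and by Edidin and Graham \cite{EG}, and our cap product lemma is a form of Poincar\'e duality \cite[\S 17.4]{Fulton}. Vishik \cite{Vishik} treats the homology of a singular scheme as a colimit over smooth varieties, and exploits the invertibility of $q_*(1)$. That invertibility comes from the degree formula of Levine and Morel, and is called weak birational invariance in \cite[\S 8]{CPZ}. Lifting a morphism after a modification is a standard step, also taken in \cite{GKdescent}. Our treatment of the smooth case is the Euler class argument of Atiyah and Bott \cite{AB}, which also underlies \cite{VV} and \cite{KU}.

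The facts that we quote are listed in \S\,\ref{section.background}. In \S\,\ref{section.characteristic} we descend classes along modifications (Lemma~\ref{lemma.modification}) and identify operational classes with characteristic classes (Proposition~\ref{prop.characteristic}). In \S\,\ref{section.toric} we treat smooth toric varieties (Proposition~\ref{prop.smooth}) and then prove the theorem (Theorem~\ref{thm.main}).

\section{Background on Algebraic Cobordism}\label{section.background}

\subsection{Notation and Conventions}

All schemes are quasiprojective over a field $k$ of characteristic zero. Varieties are integral, and constructions made for smooth varieties are extended to smooth schemes one component at a time. A \emph{modification} is a projective birational morphism between smooth varieties.

We fix a split torus $T$ of rank $n$. As in \cite{GK}, a $T$-scheme is required to have an ample $T$-linearizable line bundle. Morphisms between $T$-schemes are equivariant.

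\subsection{Ordinary Cobordism}

The groups $\Omega_*(Y)$ of Levine and Morel \cite{LM} form an oriented Borel-Moore homology theory. They have functorial projective push-forwards and l.c.i.\ pull-backs, which commute in transverse squares and are compatible with exterior products. For a smooth variety $Z$, the group $\Omega^*(Z)=\Omega_{\dim Z-*}(Z)$ is a commutative graded algebra over $\Omega^*(\Spec k)=\LL$. These algebras are contravariant for all morphisms of smooth varieties and satisfy the projection formula. We also use the following properties. The first is from \cite{LP} and serves as the definition in \cite{GK}; the others are from \cite{LM}.

\smallskip
$\operatorname{(G)}$ \emph{Generators and relations.} $\Omega_*(Y)$ is the free abelian group on cycles $[h:R\to Y]=h_*1_R$, with $R$ a smooth variety and $h$ projective, modulo the double point relations. Such a relation is attached to a suitable projective morphism $(e,\pi):Z\to Y\times\PP^1$ with $Z$ smooth. By its definition, it is the push-forward along $e$ of the relation on $Z$ attached to $(\id_Z,\pi)$. We need nothing else about its form.

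$\operatorname{(R)}$ \emph{Refined pull-backs} \cite[Theorem 6.6.6]{LM}. An l.c.i.\ morphism $g:Q\to Z$ gives a map $g^!:\Omega_*(Y)\to\Omega_*(Q\times_ZY)$ for every $Y\to Z$, equal to $g^*$ when $Y=Z$. These maps commute with projective push-forwards and with one another.

$\operatorname{(H)}$ \emph{Homotopy.} Pull-back to a vector bundle is an isomorphism.

$\operatorname{(L)}$ \emph{Localization.} For $Y'\subset Y$ closed, $\Omega_*(Y')\to\Omega_*(Y)\to\Omega_*(Y\setmin Y')\to0$ is exact.

$\operatorname{(C)}$ \emph{Chern classes.} For smooth $Z$ we have $\Omega^*(Z\times\PP^i)=\Omega^*(Z)[t]/(t^{i+1})$, where $t=c_1(\mathcal O(1))$. If $s$ is the zero section of a sum of line bundles $L_1\oplus\dots\oplus L_r$ on $Z$, then $s^*s_*$ is multiplication by $c_1(L_1)\cdots c_1(L_r)$.

$\operatorname{(F)}$ \emph{Degree formula} \cite[Theorem 4.4.7]{LM}. For a modification $q:Z'\to Z$, the class $q_*(1)-1$ is an $\LL$-linear combination of cycles $[R\to Z]$ with $\dim R<\dim Z$.

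\subsection{Equivariant Cobordism}\label{subsection.equivariant}

Choose coordinates $T\cong\Gm^n$ and let the $j$-th factor scale the $j$-th factor of $U_i=(\Aff^{i+1}\setmin0)^n$. For a $T$-scheme $Y$ one defines \cite{HML,Krishna}
\[
Y^{(i)}=(Y\times U_i)/T,\qquad \Omega^T_*(Y)=\varprojlim_i\Omega_*(Y^{(i)}).
\]
The limit is taken along l.c.i.\ pull-backs, degree by degree, after shifting by $\dim U_i-n$. We write $\alpha_i$ for the components of a class $\alpha$. For smooth $Y$ we grade by codimension and write $\Omega_T^*(Y)$. Let $S=\Omega^*_T(\Spec k)$.

Any other good system of representations $(U_j')$, for instance the one given by other coordinates, defines the same groups. The two limits are identified by pulling back to $(Y\times U_i\times U'_j)/T$ \cite[Theorem 16]{HML}. Push-forwards and refined pull-backs are defined componentwise. The exterior product of $\alpha\in\Omega_*^T(Y)$ and $\beta\in\Omega_*^T(Y')$ is given by the smooth pull-backs of $\alpha_i\times\beta_i$ to $(Y\times Y'\times U_i\times U_i)/T$.

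If $P\to P/T$ is a principal $T$-bundle, then the pull-back $\Omega_*(P/T)\to\Omega_*(P^{(i)})$ is an isomorphism for large $i$ \cite[Proposition 15]{HML}. Up to a shift in degree, we may therefore identify
\begin{equation}\label{eq.free}
\Omega_*^T(P)=\Omega_*(P/T),
\end{equation}
compatibly with push-forwards and pull-backs. Under this identification, the pull-back of $\alpha\in\Omega^T_*(Y)$ to $Y\times U_i$ is $\alpha_i$. To see this, restrict its $j$-th component, for large $j$, to the section of $(Y\times U_i)^{(j)}\to Y^{(i)}$ given by $U_i\subset U_j$.

\subsection{Operational Classes}

Let $X$ be a $T$-scheme. Following \cite{GK}, an \emph{operational class} $c$ of degree $d$ on $X$ consists of homomorphisms $c:\Omega^T_*(Y)\to\Omega^T_{*-d}(Y)$, one for each morphism of $T$-schemes $Y\to X$. They must commute with projective push-forwards, smooth pull-backs and refined pull-backs, and satisfy $c(\alpha\times\beta)=c(\alpha)\times\beta$. Under composition these classes form a graded $S$-algebra $\opO^*_T(X)$, which is denoted $\Omega^*_T(X)$ in \cite{GK}.

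For $Y\to X$ with $Y$ smooth, put
\[
c|_Y=c(1_Y)\in\Omega^d_T(Y).
\]
These classes are compatible with pull-back along morphisms of smooth $T$-schemes over $X$, since such morphisms are l.c.i. If $\delta$ is the diagonal of $Y$, then $c(\alpha)=c(\delta^*(1_Y\times\alpha))=c|_Y\cdot\alpha$. Hence $c\mapsto c|_Y$ is a homomorphism of graded $S$-algebras.

\section{Operational Classes as Characteristic Classes}\label{section.characteristic}

\subsection{Cap Products and Modifications}

\begin{lemma}\label{lemma.cap}
Let $Z$ be smooth and $a\in\Omega^*(Z)$. For each morphism $e:Y\to Z$, the rule
\[
a\cap[h:R\to Y]=h_*(eh)^*a
\]
defines an endomorphism of $\Omega_*(Y)$. These endomorphisms commute with projective push-forwards and refined pull-backs. For $e=\id_Z$ we obtain multiplication by $a$.
\end{lemma}

\begin{proof}
Write $a=\sum n_j[g_j:Q_j\to Z]$, let $p_j:Q_j\times_ZY\to Y$ be the projections, and set $a\cap\alpha=\sum n_j\,p_{j*}g_j^!\alpha$. By $\operatorname{(R)}$ these operators commute with push-forwards and refined pull-backs, and $a\cap1_Z=a$. They therefore send $h_*1_R=h_*(eh)^*1_Z$ to $h_*(eh)^*a$. The last assertion is the projection formula.
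\end{proof}

The next lemma is the only form of descent that we need.

\begin{lemma}\label{lemma.modification}
Let $q:Z'\to Z$ be a modification.
\begin{enumerate}
\item The class $q_*(1)\in\Omega^0(Z)$ is invertible, and $q^*$ is injective.
\item Let $h:R\to Z$ be a morphism from a smooth variety. Suppose that $a\in\Omega^*(Z')$ and $b\in\Omega^*(R)$ have the same pull-back to every smooth variety over $Z'\times_ZR$. Then
\[
h^*\left(\frac{q_*a}{q_*(1)}\right)=b.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Classes of positive degree are nilpotent, because $\Omega^d(Z)=0$ for $d>\dim Z$. So $q_*(1)-1$ is nilpotent by $\operatorname{(F)}$. Injectivity follows from $q_*q^*x=x\cdot q_*(1)$.

(2) Let $p:Z'\times_ZR\to R$ be the projection. By hypothesis, cap product with $a$ and cap product with $b$ agree on every cycle of $Z'\times_ZR$. Hence Lemma~\ref{lemma.cap} gives
\[
h^*q_*a=p_*h^!a=p_*(a\cap h^!1_{Z'})=p_*(b\cap h^!1_{Z'})=b\cdot h^*q_*(1).\qedhere
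\]
\end{proof}

\subsection{Characteristic Classes}

Let $X$ be a $T$-scheme. We use the symbol $[X/T]$ only as notation. A \emph{morphism} $u:Y\to[X/T]$ is an isomorphism class of pairs consisting of a principal $T$-bundle $P\to Y$ and an equivariant morphism $P\to X$. It can be composed with morphisms $Y'\to Y$, by pulling back the bundle, and with equivariant morphisms $X\to X'$. For example, a morphism of $T$-schemes $Y\to X$ gives morphisms $Y^{(i)}\to[X/T]$ with bundles $Y\times U_i$.

\begin{definition}
A \emph{characteristic class} $\gamma$ of degree $d$ on $X$ assigns to each $u:Z\to[X/T]$, with $Z$ a smooth variety, a class $\gamma(u)\in\Omega^d(Z)$, in such a way that $\gamma(uh)=h^*\gamma(u)$ for all morphisms $h:R\to Z$ of smooth varieties.
\end{definition}

An operational class $c$ gives a characteristic class $u\mapsto u^*c$, where
\[
u^*c=c|_P\in\Omega_T^*(P)=\Omega^*(Z).
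\]
When $X$ is smooth and $a\in\Omega_T^*(X)$, we likewise write $u^*a$ for the pull-back of $a$ to $P$.

\begin{proposition}\label{prop.characteristic}
Every characteristic class on $X$ comes from a unique operational class.
\end{proposition}

\begin{proof}
Suppose that $u^*c=0$ for all $u$, and let $Y\to X$ be a morphism of $T$-schemes. Under \eqref{eq.free}, a cycle $[R\to Y^{(i)}]$ is the push-forward of $1_P$ to $Y\times U_i$, where $P$ is the induced bundle on $R$. As $c(1_P)=0$, the operator $c$ vanishes on $\Omega^T_*(Y\times U_i)$. Thus $c(\alpha)_i=c(\alpha_i)=0$ for all $\alpha\in\Omega^T_*(Y)$ and all $i$. This proves uniqueness.

Now let $\gamma$ be a characteristic class. For any scheme $Y$ and any $u:Y\to[X/T]$, define a map from the free group on cycles to $\Omega_*(Y)$ by
\[
c[h:R\to Y]=h_*\gamma(uh).
\]
These maps commute with push-forwards. If $u$ factors through some $v:Z\to[X/T]$ with $Z$ smooth, then $c$ is cap product with $\gamma(v)$. So by Lemma~\ref{lemma.cap} it kills the relations on smooth schemes. By $\operatorname{(G)}$ every relation is the push-forward of one of these, and hence $c$ is an endomorphism of $\Omega_*(Y)$ for every $Y$.

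Let $g^!$ be a refined pull-back acting on $\Omega_*(Y)$, and let $h'$ be the corresponding base change of a cycle $h:R\to Y$. By Lemma~\ref{lemma.cap},
\[
g^!c(h_*1_R)=h'_*g^!\gamma(uh)=h'_*\bigl(\gamma(uh)\cap g^!1_R\bigr)=h'_*c(g^!1_R)=c(g^!h_*1_R).
\]
So $c$ commutes with refined pull-backs, and in particular with l.c.i.\ and smooth pull-backs. The identity $c(\alpha\times\beta)=c(\alpha)\times\beta$ holds on cycles, because the value of $\gamma$ on a product $R\times R'\to R\to[X/T]$ is $\gamma(uh)\times1_{R'}$.

For a morphism of $T$-schemes $Y\to X$, apply these operators to each $Y^{(i)}\to[X/T]$. The transition maps, the identifications between good systems, and the equivariant operations of \S\,\ref{subsection.equivariant} are all composed of the operations just considered, taken over $[X/T]$. We therefore obtain an operational class $c$. If $u:Z\to[X/T]$ has bundle $P$ and $Z$ is smooth, then the $i$-th component of $c|_P$ is the value of $\gamma$ on $P^{(i)}\to Z\to[X/T]$. This is the pull-back of $\gamma(u)$, so $u^*c=\gamma(u)$.
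\end{proof}

\section{Toric Varieties and Piecewise Power Series}\label{section.toric}

By a \emph{toric $T$-variety} we mean a quasiprojective toric variety whose torus is the quotient of $T$ by a subtorus. This class includes the varieties $X_\Delta$ with torus $T$, their orbits and their orbit closures. All stabilizers are subtori. We refer to \cite{CLS} for toric geometry.

\subsection{Piecewise Graded Power Series}

Let $O=T/T'$ for a subtorus $T'$, and choose coordinates in which $T'=\Gm^m\times1$. Let $t_j$ be the first Chern class of the line bundle given by the $j$-th coordinate character. Then $O^{(i)}=(\PP^i)^m\times(\Aff^{i+1}\setmin0)^{n-m}$. Pull-back from $(\PP^i)^m$ is surjective by $\operatorname{(H)}$ and $\operatorname{(L)}$, and injective because the projection has a section. So by $\operatorname{(C)}$,
\begin{equation}\label{eq.orbit}
\Omega^*(O^{(i)})=\LL[t_1,\dots,t_m]/(t_1^{i+1},\dots,t_m^{i+1}).
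\end{equation}
In the limit we obtain the \emph{graded power series ring}
\[
S_O=\Omega^*_T(O)=\LL\llbracket t_1,\dots,t_m\rrbracket_{gr},
\]
whose elements are finite sums of homogeneous power series. The map $S\to S_O$ sets $t_{m+1},\dots,t_n$ equal to zero and is surjective. If $O'$ is an orbit whose stabilizer is a subtorus of $T'$, then all morphisms $O'\to O$ induce the same map $S_O\to S_{O'}$, namely the unique homomorphism of $S$-algebras. It is called \emph{restriction} of power series.

A \emph{piecewise graded power series} on a toric $T$-variety $X$ is a family $f=(f_O)\in\prod_OS_O$, indexed by the orbits of $X$, such that $f_O$ restricts to $f_{O'}$ whenever $O\subset\overline{O'}$. These families form a graded $S$-algebra $PPS(X)$. Since $O_\sigma\subset\overline{O_\tau}$ means that $\tau$ is a face of $\sigma$, the algebra $PPS(X_\Delta)$ is the algebra $PPS(\Delta)$ of \cite{GK}. A morphism $\phi:W\to X$ of toric $T$-varieties maps orbits onto orbits and preserves the closure relation. It therefore gives a functorial pull-back $\phi^*:PPS(X)\to PPS(W)$, where $(\phi^*f)_O$ is the restriction of $f_{\phi(O)}$.

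\begin{lemma}\label{lemma.piecewise}
Let $X$ be a toric $T$-variety. For $c\in\opO^*_T(X)$, the family $(c|_O)$ lies in $PPS(X)$. The same holds for $c\in\Omega_T^*(X)$ when $X$ is smooth.
\end{lemma}

\begin{proof}
Let $\tau$ be a face of $\sigma$, and let $\lambda$ be the one-parameter subgroup given by a lattice point in the relative interior of $\sigma$. The map $(z,x)\mapsto\lambda(z)x$ extends to a morphism $\Aff^1\times O_\tau\to X$, equivariant for the trivial action on $\Aff^1$. At $z=1$ it is the inclusion of $O_\tau$, and at $z=0$ it maps $O_\tau$ onto $O_\sigma$. By $\operatorname{(H)}$, the pull-backs of $c$ to these two fibers agree.
\end{proof}

\subsection{Smooth Toric Varieties}

The following result is due to Krishna and Uma \cite{KU}. We give a direct proof.

\begin{proposition}\label{prop.smooth}
For a smooth toric $T$-variety $W$, restriction to the orbits is an isomorphism $\Omega^*_T(W)\to PPS(W)$.
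\end{proposition}

\begin{proof}
An orbit $O$ of codimension $r$ is the zero section of an invariant open neighborhood $\Aff^r\times O$. We can choose the coordinates in \eqref{eq.orbit} so that $T$ acts on $\Aff^r$ by the first $r\le m$ coordinate characters. By $\operatorname{(C)}$, pushing forward from $O^{(i)}$ to $(\Aff^r\times O)^{(i)}$ and then restricting to $O^{(i)}$ is multiplication by $t_1\cdots t_r$.

For injectivity, let $a$ vanish on every orbit, and let $\iota:O\to W$ be a closed orbit. By induction on the number of orbits, $a$ vanishes on $W\setmin O$. For each $i$, property $\operatorname{(L)}$ then gives $a_{i+1}=\iota_*b$ with $b\in\Omega^*(O^{(i+1)})$. Restricting to $O^{(i+1)}$ gives $t_1\cdots t_r\,b=0$. By \eqref{eq.orbit}, every monomial of $b$ is divisible by some $t_j^{i+1}$, so $b$ vanishes on $O^{(i)}$. Since $W^{(i)}$ and $O^{(i+1)}$ meet transversally in $O^{(i)}$, we get $a_i=0$.

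For surjectivity, list the orbits in order of nonincreasing dimension. Given $f\ne0$ in $PPS(W)$, let $O$ be the first orbit with $f_O\neq0$. For $j\le r$, the product of the $j$-th punctured axis of $\Aff^r$ with $O$ is an earlier orbit, and restriction to it sets $t_j=0$. Hence $f_O$ is divisible by $t_1\cdots t_r$. Lift the quotient to $s\in S$. The closure $\overline O$ is smooth and misses the earlier orbits, so the class $s\cdot[\overline O\to W]$ restricts to zero on those orbits and to $f_O$ on $O$. Subtract its image from $f$ and repeat.
\end{proof}

Let $X$ be a toric $T$-variety and $f\in PPS(X)$. For a morphism $\phi:W\to X$ from a smooth toric $T$-variety, we denote by $f_W\in\Omega_T^*(W)$ the class corresponding to $\phi^*f$. The classes $f_W$ are compatible with pull-back along morphisms $W'\to W$ over $X$, since this can be checked on orbits.

\subsection{Toric Lifts}

Let $Y$ be a $T$-scheme and $Z$ a smooth variety. A \emph{toric lift} of $u:Z\to[Y/T]$ consists of a smooth toric $T$-variety $W$, a morphism $W\to Y$, and a morphism $g:Z\to[W/T]$ that induces $u$.

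\begin{lemma}\label{lemma.lift}
Let $u:Z\to[Y/T]$ have bundle $P$, with $Z$ a smooth variety. Suppose that the generic point of $P$ maps into an orbit $O\cong T/T'$ of $Y$, where $T'$ is a subtorus. Then there is a modification $q:Z'\to Z$ such that $uq$ has a toric lift in which $W\to Y$ is an isomorphism over $O$.
\end{lemma}

\begin{proof}
As $P$ is a variety, it maps to $\overline O$. The normalization of $\overline O$ is a toric variety with torus $T/T'$. Resolving it by star subdivisions \cite[Theorem 11.1.9]{CLS}, we get a smooth toric $T$-variety $W$ and a projective morphism $W\to\overline O$ that is an isomorphism over $O$. The quotient $(P\times_{\overline O}W)/T$ exists by \cite[Proposition 7.1]{GIT}. Its morphism to $Z$ is projective, and is an isomorphism over a dense open subset. Take for $Z'$ a projective resolution of singularities \cite{Hironaka} of the closure of that open subset in the quotient.
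\end{proof}

The hypothesis on $u$ always holds when $Y$ is a toric $T$-variety.

\begin{lemma}\label{lemma.independent}
Let $X$ be a toric $T$-variety and $f\in PPS(X)$. If $g:Z\to[W/T]$ is a toric lift of $u:Z\to[X/T]$, then the class $g^*f_W\in\Omega^*(Z)$ depends only on $u$ and $f$.
\end{lemma}

\begin{proof}
In comparing two lifts we may replace $Z$ by a modification, by Lemma~\ref{lemma.modification}(1). Let $P$ be the bundle of $u$, and let $O\subset X$ be the orbit containing the image of its generic point. By Lemma~\ref{lemma.lift}, we may assume that $u$ has a toric lift $g_0:Z\to[W_0/T]$ with $W_0\to X$ an isomorphism over $O$. It suffices to compare an arbitrary toric lift $g_1:Z\to[W_1/T]$ with this one.

After identifying their bundles with $P$, the two lifts give a morphism $P\to Y=W_0\times_XW_1$. The projection $Y\to W_1$ is an isomorphism over $O$. So the generic point of $P$ maps into an orbit of $Y$ that is isomorphic to an orbit of $W_1$. By Lemma~\ref{lemma.lift} again, we may assume that $Z\to[Y/T]$ has a toric lift $g_2:Z\to[W_2/T]$. Both $f_{W_0}$ and $f_{W_1}$ pull back to $f_{W_2}$, and therefore
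\[
g_0^*f_{W_0}=g_2^*f_{W_2}=g_1^*f_{W_1}.\qedhere
\]
\end{proof}

\subsection{Arbitrary Toric Varieties}

We can now prove the theorem of \cite{GK}, which is the case $X=X_\Delta$ of the following statement.

\begin{theorem}[Gonz\'alez--Karu]\label{thm.main}
For every toric $T$-variety $X$, the homomorphism of graded $S$-algebras
\[
\opO^*_T(X)\longrightarrow\prod_OS_O,\qquad c\longmapsto(c|_O),
\]
is injective with image $PPS(X)$. The class corresponding to $f\in PPS(X)$ is given by formula \eqref{eq.formula}.
\end{theorem}

\begin{proof}
Let $c$ be an operational class. Its image $f$ lies in $PPS(X)$ by Lemma~\ref{lemma.piecewise}. Given $u:Z\to[X/T]$ with $Z$ a smooth variety, use Lemma~\ref{lemma.lift} to choose a modification $q:Z'\to Z$ and a toric lift $g:Z'\to[W/T]$ of $uq$. The classes $c|_W$ and $f_W$ agree on every orbit of $W$, so they are equal by Proposition~\ref{prop.smooth}. Hence $q^*u^*c=g^*f_W$, and pushing forward gives
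\[
u^*c=\frac{q_*(g^*f_W)}{q_*(1)}.
\]
This is formula \eqref{eq.formula}. By Proposition~\ref{prop.characteristic}, it shows that $f$ determines $c$.

Conversely, let $f\in PPS(X)$ be homogeneous. When $u$ has a toric lift, write $f(u)$ for the class of Lemma~\ref{lemma.independent}. In that case $uh$ has a toric lift for every morphism $h$ of smooth varieties, and $f(uh)=h^*f(u)$. For an arbitrary $u:Z\to[X/T]$ with $Z$ a smooth variety, choose a modification $q:Z'\to Z$ such that $uq$ has a toric lift, and put
\[
\gamma(u)=\frac{q_*f(uq)}{q_*(1)}.
\]
We claim that, for a morphism $h:R\to Z$ of smooth varieties,
\begin{equation}\label{eq.key}
h^*\gamma(u)=f(uh)\quad\text{whenever $uh$ has a toric lift.}
\end{equation}
Indeed, let $Q$ be a smooth variety over $Z'\times_ZR$, and let $v:Q\to[X/T]$ be the induced morphism. Then $f(uq)$ and $f(uh)$ both pull back to $f(v)$, so Lemma~\ref{lemma.modification}(2) gives the claim.

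For arbitrary $h:R\to Z$, choose a modification $q':R'\to R$ such that $uhq'$ has a toric lift. Applying \eqref{eq.key} to $u$ and to $uh$ gives
\[
q'^*h^*\gamma(u)=f(uhq')=q'^*\gamma(uh).
\]
Since $q'^*$ is injective, $\gamma$ is a characteristic class. By Proposition~\ref{prop.characteristic}, it comes from an operational class $c$.

Finally, let $O$ be an orbit of $X$. The $i$-th component of $c|_O$ is $c|_{O\times U_i}$, which is the value of $\gamma$ on $O^{(i)}\to[X/T]$. This morphism has a toric lift with $W=O$. By \eqref{eq.key} with $h=\id$, the value is the $i$-th component of $f_O$. Thus $c|_O=f_O$ for every $O$, and $c$ maps to $f$.
\end{proof}

\end{document}
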